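\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\newcommand{\Loz}{Lozanovski{\u{\i}}}

\begin{document}

\title{Symmetric spaces which can replace $L^1$ in the \Loz\ factorization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For Banach function spaces with the Fatou property, the factorization $F=E\odot M(E,F)$ forces $E=M(M(E,F),F)$. \Loz's theorem says that for $F=L^1$ this necessary condition is sufficient, with equality of norms. We find all symmetric function spaces $F$ for which the same is true after a symmetric renorming. They are $L^\infty$ and the Orlicz spaces $L^\Psi$ with $\log\Psi(e^u)$ convex. The factorization theorem is proved, more generally, for Musielak--Orlicz spaces. If only equivalence of norms is required, then on functions with $n$ values $F$ must agree with one of these spaces up to a factor $C^{\log^*n}$. An example shows that the iterated logarithm $\log^*n$ is of the right order.
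\end{abstract}

\section{Introduction and preliminaries}

Let $(\Omega,\mu)$ be a $\sigma$-finite separable measure space, for instance $\mathbb N$, $\mathbb R^d$, or one of the intervals $I=(0,1)$, $I=(0,\infty)$ with the Lebesgue measure $|\cdot|$. The space $L^0$, with local convergence in measure, is separable and metrizable. A Banach space $E\subset L^0$ is a \textit{Banach ideal space} if $|x|\le|y|$ and $y\in E$ imply $x\in E$ and $\|x\|_E\le\|y\|_E$. We always require a \textit{weak unit}, that is, an element which is positive a.e. The set of \textit{nonnegative} elements of the closed unit ball is denoted by $B_E$. The \textit{Fatou property} means that $B_E$ is closed in $L^0$. We write $E=F$ if two spaces coincide with equivalent (quasi-)norms and $E\equiv F$ if these are equal. An ideal space $F$ on $I$ is \textit{symmetric} if membership and norm depend only on the distribution of $|x|$. Its \textit{fundamental function} is $\varphi_F(t)=\|\chi_{(0,t)}\|_F$.

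The \textit{product} $E\odot G$ and the space of \textit{multipliers} $M(E,F)$ are given by
\[
\|f\|_{E\odot G}=\inf\{\|x\|_E\|y\|_G\colon f=xy\},\qquad
\|y\|_{M(E,F)}=\sup_{x\in B_E}\|xy\|_F .
\]
Thus $E'=M(E,L^1)$ is the K\"othe dual. For $0<\theta<1$ the norm of $f$ in the \textit{Calder\'on product} $E^{1-\theta}G^\theta$ is the infimum of all $c$ such that $|f|\le c\,x^{1-\theta}y^\theta$ for some $x\in B_E$, $y\in B_G$.

A \textit{Young function} is a nonzero, convex, left-continuous function $\Psi\colon[0,\infty)\to[0,\infty]$ with $\Psi(0)=\Psi(0+)=0$. It is \textit{geometrically convex} if it is positive on $(0,\infty)$ and
\[
u\mapsto\log\Psi(e^u)\quad\text{is convex on }\mathbb R .
\]
Equivalently, $\Psi$ is a supremum of functions $cx^p$ with $c>0$ and $p\ge1$. A \textit{Musielak--Orlicz function} $\Psi(t,x)$ is measurable in $t\in\Omega$ and is a Young function of $x$. The space $L^\Psi$ always carries the Luxemburg norm $\|\cdot\|_\Psi$, whose unit ball is given by $\int\Psi(t,|f(t)|)\,d\mu\le1$. It has the Fatou property. The variable $t$ will usually be omitted.

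We shall use the following known facts.

\begin{remark}\label{facts}
Let $E,G$ be Banach ideal spaces with the Fatou property.
\begin{itemize}
\item[$(i)$] We have $E''\equiv E$. The space $E^{1-\theta}G^\theta$ is a Banach ideal space with the Fatou property \cite{Lo69}, and $\|f\|_{E\odot G}=\||f|^{1/2}\|^2_{E^{1/2}G^{1/2}}$ \cite[Theorem 1]{KLM14}.
\item[$(ii)$] The cancellation law $M(E,E\odot G)\equiv G$ holds \cite[Theorem 4]{KLM14}.
\item[$(iii)$] If $E$ is symmetric, then replacing a function by its mean values on finitely many disjoint sets of finite measure does not increase its norm \cite[Chapter 2, Theorem 4.8]{BS88}.
\item[$(iv)$] For every sequence of pairs $(x_n,y_n)$ of nonnegative elements of $L^0$ there are convex combinations of the pairs $(x_l,y_l)$, $l\ge n$, which converge a.e., as $n\to\infty$, to a pair of $[0,\infty]$-valued functions (\cite[Lemma A1.1]{DS94}, applied on two copies of $\Omega$).
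\end{itemize}
\end{remark}

\Loz\ \cite{Lo69} proved that $L^1\equiv E\odot E'$. The \textit{factorization problem} asks when
\begin{equation}\label{fac}
F=E\odot M(E,F).
\end{equation}
It is the question behind the arithmetic of function spaces developed by Kolwicz, Le\'snik and Maligranda \cite{KLM14}, \cite[Section 6]{KLM19}. The factorization is known when $E$ is $p$-convex and $F$ is $p$-concave (see \cite{Re81}, \cite{Ni85}, \cite{Sc10} for the exact assumptions). Other results take both spaces from concrete families: Lorentz and Marcinkiewicz spaces \cite{KLM14}, symmetrizations and Ces\`aro spaces \cite{KLM19}, \cite{KT24a}, or Orlicz, Musielak--Orlicz and Calder\'on--\Loz\ spaces \cite{LT17}, \cite{LT21}, \cite{KT24b}.

For spaces with the Fatou property, the cancellation law shows that (\ref{fac}) implies
\begin{equation}\label{perf}
E=M(M(E,F),F)
\end{equation}
(see \cite[Theorem 8]{KLM14}). So the full analogue of \Loz's theorem for a given $F$ is the statement that (\ref{perf}) implies (\ref{fac}) for \textit{every} ideal space $E$. This is true for $F=L^p$, with equality of norms \cite[Section 3]{Sc10}. The isometric statement fails for a three-dimensional space of Bollob\'as and Brightwell (\cite{BB00}, see \cite[Example 3.6]{Sc10}). We are not aware of any symmetric function space other than $L^p$ for which the statement was known to hold. Our main result (Theorem \ref{main}) is the following.

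\begin{quote}
\textit{Up to a symmetric renorming, the symmetric spaces which can replace $L^1$ in \Loz's theorem are exactly $L^\infty$ and the Orlicz spaces generated by geometrically convex Young functions.}
\end{quote}

For example, the theorem holds for $\exp L$ and $L^p\cap L^q$. It fails, even up to equivalence of norms, for $L\log L$, $L^p+L^q$ and $L^{p,q}$, where $p\ne q$.

Section 2 contains the precise definitions. There we also show that the extension of \Loz's factorization theorem to $F$ is equivalent to the extension of his duality theorem.

In Section 3 we prove the factorization theorem for geometrically convex Musielak--Orlicz spaces (Theorem \ref{MO}).

The converse is proved in Section 4. If (\ref{fac}) is required only up to equivalence of norms, the same argument gives an Orlicz norm up to a factor $C^{\log^*n}$ on $n$-valued functions (Theorem \ref{converse}). This decides the isomorphic question for all Orlicz spaces and for all spaces with a power fundamental function.

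In Section 5 we show that this factor really occurs (Theorem \ref{example}). Thus the isometric and the isomorphic questions have different answers.

\section{Perfect spaces and the \Loz\ property}

From now on $F$ is a Banach ideal space with the Fatou property. A Banach ideal space $E$ is \textit{$F$-perfect} if $M(E,F)$ has a weak unit and $M(M(E,F),F)\equiv E$ (cf. \cite{MP89}, \cite{KLM14}).

\begin{definition}
The space $F$ has the \textit{\Loz\ property} if $F=E\odot M(E,F)$ for every $F$-perfect space $E$. It has the \textit{exact \Loz\ property} if $F\equiv E\odot M(E,F)$ for every such $E$.
\end{definition}

The space $E$ is not assumed to be symmetric, even if $F$ is. The inequality $\|f\|_F\le\|f\|_{E\odot M(E,F)}$ always holds.

\begin{remark}\label{simple}
$(i)$ A Banach ideal space $E$ is $F$-perfect if and only if
$\|x\|_E=\sup_{g\in\mathcal G}\|gx\|_F$
for some family $\mathcal G$ of nonnegative functions. Indeed, such a family lies in $B_{M(E,F)}$, and countably many of the supports of its members cover $\Omega$. In particular, $F$-perfect spaces have the Fatou property, and every space $M(G,F)$ with a weak unit is $F$-perfect.

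$(ii)$ Consequently, each $E$ satisfying (\ref{perf}) has an equivalent $F$-perfect norm. The \Loz\ property therefore means that (\ref{perf}) implies (\ref{fac}), and it is preserved under equivalent renormings of $F$ with the Fatou property.

$(iii)$ The $L^\infty$-perfect spaces are the weighted $L^\infty$-spaces, the weight being the lattice supremum of $\mathcal G$. Hence $L^\infty$ has the exact \Loz\ property.
\end{remark}

After taking logarithms, the exact property says that intersections of translates of the convex set $\log B_F$ are Minkowski summands of it. In convex geometry such sets are called generating sets (cf. \cite{BP00}).

The second classical theorem of \cite{Lo69} describes the K\"othe dual of a Calder\'on product. It extends to exactly the same spaces $F$. For $F=L^1$, a derivation of duality from factorization and cancellation is given in \cite{Sc10}.

\begin{proposition}\label{dual}
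The space $F$ has the exact \Loz\ property if and only if
\begin{equation}\label{du}
M(E_0^{1-\theta}E_1^\theta,F)\equiv M(E_0,F)^{1-\theta}M(E_1,F)^\theta
\end{equation}
for all $F$-perfect spaces $E_0,E_1$ and all $0<\theta<1$. The same holds for the \Loz\ property with $=$ in place of $\equiv$.
\end{proposition}

\begin{proof}
Put $G_i=M(E_i,F)$. If $E_i\odot G_i\equiv F$ for $i=0,1$, then
$(E_0^{1-\theta}E_1^\theta)\odot(G_0^{1-\theta}G_1^\theta)\equiv F^{1-\theta}F^\theta\equiv F$,
and cancellation gives (\ref{du}).

Conversely, let $E$ be $F$-perfect and put $G=M(E,F)$, $Y=E^{1/2}G^{1/2}$ and $Z=F^{1/2}(L^\infty)^{1/2}$. By (\ref{du}) we have $M(Y,F)\equiv Y$. Since $B_Y\subset B_Z$, we get $B_Z\subset B_{M(Z,F)}\subset B_{M(Y,F)}=B_Y$. Thus $Y\equiv Z$, which means that $E\odot G\equiv F$. The isomorphic case is identical.
\end{proof}

Maximizing $\int h\log x$ over a unit ball is the usual way to obtain \Loz's factorization (cf. \cite{Gi81}, \cite{Ka92}). We need a version with finitely many modular constraints, together with its Lagrange multipliers.

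\begin{lemma}\label{lagr}
Let $q\ge1$ and let $k_1,\dots,k_N$ be positive functions on $\Omega\times\mathbb R$, measurable in $t$, with
\begin{equation}\label{growth}
e^sk_\alpha(t,u)\le k_\alpha(t,u+s)\le e^{qs}k_\alpha(t,u)\quad\text{for } s\ge0 .
\end{equation}
Put $\psi_\alpha(t,u)=\int_{-\infty}^uk_\alpha(t,s)\,ds$. Let $h>0$ be integrable, and suppose that $h/C\le k_\alpha(u_0)\le Ch$ for all $\alpha$, with some $u_0\in L^0$ and some constant $C$. Then there are $u\in L^0$ and numbers $\lambda_\alpha\ge0$ such that
\[
h=\sum_\alpha\lambda_\alpha k_\alpha(u),\qquad \int\psi_\alpha(u)\le1\ \text{ for all }\alpha,\qquad \int\psi_\alpha(u)=1\ \text{ if }\lambda_\alpha>0 .
\]
\end{lemma}

\begin{proof}
After a translation we may assume that $u_0=0$. Note that $k_\alpha/q\le\psi_\alpha\le k_\alpha$. For $\lambda\in[0,\infty)^N\setminus\{0\}$ put $|\lambda|=\sum\lambda_\alpha$, and let $u_\lambda(t)$ be the unique solution of $\sum\lambda_\alpha k_\alpha(t,u)=h(t)$. It is continuous in $\lambda$, and $|u_\lambda|\le\log C+\big|\log|\lambda|\big|$. By pointwise concavity, $u_\lambda$ maximizes
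\[
\mathcal L(u,\lambda)=\int hu+\sum_\alpha\lambda_\alpha\Big(1-\int\psi_\alpha(u)\Big)
\]
over bounded $u$. The functions $D(\lambda)=\mathcal L(u_\lambda,\lambda)$ and $J_\alpha(\lambda)=\int\psi_\alpha(u_\lambda)$ are continuous by dominated convergence.

Testing with a large negative constant $u$ shows that $D(\lambda)\to\infty$ as $|\lambda|\to\infty$. Testing with large positive constants shows that $D(\lambda)\to\infty$ as $\lambda\to0$. Hence $D$ attains its minimum at some $\lambda\neq0$. For any other $\lambda'$,
\[
0\le D(\lambda')-D(\lambda)\le\mathcal L(u_{\lambda'},\lambda')-\mathcal L(u_{\lambda'},\lambda)=\sum_\alpha(\lambda'_\alpha-\lambda_\alpha)(1-J_\alpha(\lambda')).
\]
Varying one coordinate and letting $\lambda'\to\lambda$, we obtain $J_\alpha(\lambda)\le1$, with equality if $\lambda_\alpha>0$.
\end{proof}

\section{Factorization of Musielak--Orlicz spaces}

For a Young function $\Psi$ define
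\[
\Psi^\sharp(x)=\int_0^\infty s\,\Psi(xe^{-s})\,ds .
\]
This is again a Young function, and $\Psi(x/5)\le\Psi^\sharp(x)\le\Psi(x)$, because $\frac12\log^25>1$ and $\Psi(xe^{-s})\le e^{-s}\Psi(x)$. For finite $\Psi$, the second derivative of $\Psi^\sharp(e^u)$ is $\Psi(e^u)$. The next lemma explains why we want this derivative to be log-convex.

\begin{lemma}\label{key}
Let $\omega\colon\mathbb R\to(0,\infty)$ be log-convex, with $e^{-u}\omega(u)$ nondecreasing. Put $k(u)=\int_{-\infty}^u\omega$ and $\psi(u)=\int_{-\infty}^uk$. Suppose that real numbers $v,v_1,\dots,v_N$ satisfy
\[
k(v)=\sum_\alpha\lambda_\alpha k(v_\alpha),\quad\text{where }\lambda_\alpha\ge0,\ \sum_\alpha\lambda_\alpha\le1 .
\]
Then, for every $s\in[-\infty,\infty)$,
\begin{equation}\label{incr}
\psi(v+s)-\psi(v)\le\sum_\alpha\lambda_\alpha\,[\psi(v_\alpha+s)-\psi(v_\alpha)] .
\end{equation}
\end{lemma}

\begin{proof}
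The function $\gamma=\omega\circ k^{-1}$ is locally Lipschitz on $(0,\infty)$, and $\gamma'(k(u))=(\log\omega)'(u)$ is nondecreasing. So $\gamma$ is convex, and $\gamma(0+)=0$. For $Y(s)=\sum\lambda_\alpha k(v_\alpha+s)$, Jensen's inequality gives
\[
Y'(s)=\sum_\alpha\lambda_\alpha\gamma(k(v_\alpha+s))\ge\gamma(Y(s)),
\]
that is, $(k^{-1}\circ Y)'\ge1$. Since $k^{-1}(Y(0))=v$, we have $Y(s)\ge k(v+s)$ for $s\ge0$ and $Y(s)\le k(v+s)$ for $s\le0$. Integration from $0$ to $s$ gives (\ref{incr}) in both cases.
\end{proof}

\begin{theorem}\label{MO}
Let $\Psi$ be a Musielak--Orlicz function such that $\Psi(t,\cdot)$ is geometrically convex for a.e.\ $t$, and put $\Phi(t,\cdot)=\Psi(t,\cdot)^\sharp$. Then $L^\Phi$ has the exact \Loz\ property. Consequently, for every Banach ideal space $E$ with the Fatou property,
\[
L^\Psi=E\odot M(E,L^\Psi)\quad\text{if and only if}\quad E=M(M(E,L^\Psi),L^\Psi).
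\]
\end{theorem}

\begin{proof}
Since $L^\Psi=L^\Phi$, it is enough to prove the first assertion. Let $F=L^\Phi$, let $E$ be $F$-perfect, and put $G=M(E,F)$. Fix $0\ne f\in B_F$. We look for $x_0\in B_E$ and $y_0\in B_G$ with $f\le x_0y_0$.

The strictly positive elements of $B_G$ are dense in $B_G$ in the topology of $L^0$. Choose a dense sequence $(g_\alpha)$ of them. By Fatou's lemma,
\begin{equation}\label{ball}
B_E=\Big\{x\ge0\colon\int\Phi(g_\alpha x)\le1\text{ for }\alpha=1,2,\dots\Big\}.
\end{equation}

\textit{Step 1. Truncation.} Put $\Psi_n(t,x)=\inf_{0<r\le1}r^{-n}\Psi(t,rx)$. This function is measurable in $t$, since rational $r$ suffice. The function $\log\Psi_n(t,e^u)$ is either identically $-\infty$ or finite and convex. Its affine minorants are the affine minorants of $\log\Psi(t,e^u)$ with slope at most $n$. Thus $\Psi_n(t,\cdot)$ is the supremum of all functions $cx^p\le\Psi(t,x)$ with $c\ge0$ and $1\le p\le n$. In particular, $\Psi_n\uparrow\Psi$ and $\Phi_n:=\Psi_n^\sharp\uparrow\Phi$.

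Choose sets $\Omega_n\subset\{f>0\}$ on which $\Psi_n(t,\cdot)\ne0$ and $\log g_1,\dots,\log g_n$ are bounded. By the Borel--Cantelli lemma we can arrange that almost every point of $\{f>0\}$ lies in all but finitely many $\Omega_n$.

\textit{Step 2. Finitely many constraints.} Fix $n$ with $\mu(\Omega_n)>0$ and work on $\Omega_n$. Let $k,\psi$ correspond to $\omega(t,u)=\Psi_n(t,e^u)$ as in Lemma \ref{key}. Then $\psi(t,u)=\Phi_n(t,e^u)$, and $k$ satisfies (\ref{growth}) with $q=n$. Choose a constant $c\ge1$ such that $v=\log(cf)$ satisfies $\int\psi(v)=1$.

Apply Lemma \ref{lagr} with $k_\alpha(u)=k(u+\log g_\alpha)$ for $\alpha\le n$, with $h=k(v)$ and with $u_0=v$. Writing $v_\alpha=u+\log g_\alpha$, we obtain
\[
k(v)=\sum_\alpha\lambda_\alpha k(v_\alpha),\qquad\int\psi(v_\alpha)\le1,\quad\text{with equality if }\lambda_\alpha>0 .
\]

We claim that $|\lambda|=\sum\lambda_\alpha\le1$. Otherwise define $\tilde v<v$ by $k(\tilde v)=k(v)/|\lambda|$. Lemma \ref{key} with $s=-\infty$ gives $\psi(\tilde v)\ge|\lambda|^{-1}\sum\lambda_\alpha\psi(v_\alpha)$. Hence $1=\int\psi(v)>\int\psi(\tilde v)\ge1$, which is impossible.

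Put $x_n=e^u$ and $y_n=e^{v-u}$ on $\Omega_n$, and extend both functions by zero. For $x\in B_E$ apply (\ref{incr}) pointwise with $s=\log x-u$ and integrate. This gives
\[
\int\Phi_n(y_nx)-1\le\sum_\alpha\lambda_\alpha\Big(\int\Phi_n(g_\alpha x)-1\Big)\le0 .
\]
We have shown that $x_ny_n\ge f\chi_{\Omega_n}$ and
\begin{equation}\label{approx}
\int\Phi_n(g_\alpha x_n)\le1\ \ (\alpha\le n),\qquad\int\Phi_n(y_nx)\le1\ \ (x\in B_E).
\end{equation}

\textit{Step 3. Passage to the limit.} Let $(x_0,y_0)$ be a limit of convex combinations, as in Remark \ref{facts}$(iv)$. For fixed $l$, the inequalities (\ref{approx}) hold with $\Phi_l$ in place of $\Phi_n$ whenever $n\ge l$. They pass to convex combinations and, by Fatou's lemma, to the limit. Letting $l\to\infty$, we get $\int\Phi(g_\alpha x_0)\le1$ for all $\alpha$ and $\int\Phi(y_0x)\le1$ for all $x\in B_E$. So $x_0$ and $y_0$ are finite a.e., $x_0\in B_E$ by (\ref{ball}), and $y_0\in B_G$. Finally, for each $t$ the set $\{(a,b)\in[0,\infty)^2\colon ab\ge f(t)\}$ is closed and convex. Hence $x_0y_0\ge f$.
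\end{proof}

\begin{example}
Sums of functions $cx^p$ are geometrically convex, and $(x^p)^\sharp=x^p/p^2$. So the Luxemburg norms generated by
\[
e^x-1,\qquad x^p+a(t)x^q,\qquad x^{p(t)},
\]
where $a\ge0$ and the exponents lie in $[1,\infty)$, have the exact \Loz\ property without any renorming. For instance, let $G$ be any Banach ideal space such that $E=M(G,\exp L)$ has a weak unit. Then $\exp L\equiv E\odot M(E,\exp L)$.
\end{example}

\section{Symmetric spaces with the \Loz\ property}

In this section $F$ is a symmetric space on $I$ with the Fatou property. Operations on vectors are coordinatewise, and $\langle x\rangle$ denotes the arithmetic mean of the coordinates of $x$. Call $m\in(0,\infty)^n$ \textit{admissible} if $\sum m_i\le|I|$. For such $m$ take disjoint sets $A_i$ with $|A_i|=m_i$ and define
\[
\|x\|_m=\Big\|\sum_{i=1}^nx_i\chi_{A_i}\Big\|_F,\qquad
S_F(m)=\min_{x\in(0,\infty)^n}\big(\log\|x\|_m-\langle\log x\rangle\big).
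\]
Up to sign, $S_F(m)$ is a value of the indicator function of $F$ in the sense of Kalton \cite{Ka92}. By Remark \ref{facts}$(iii)$, for admissible $m\le m'$ we have
\begin{equation}\label{dil}
\|xm/m'\|_{m'}\le\|x\|_m\le\|x\|_{m'} .
\end{equation}
The same remark, the arithmetic--geometric mean inequality and (\ref{dil}) give
\begin{equation}\label{Sprop}
S_F(t,\dots,t)=\log\varphi_F(nt),\qquad0\le S_F(m')-S_F(m)\le\langle\log(m'/m)\rangle .
\end{equation}
First we check that $S_F$ determines the norm.

\begin{lemma}\label{compare}
Let $X,Y$ be symmetric spaces on $I$ with the Fatou property. Suppose that $S_X(m)\le S_Y(m)+c$ for all admissible $m$ of length $n$. Then $\|f\|_X\le2e^c\|f\|_Y$ for every integrable simple function $f$ with at most $n$ nonzero values.
\end{lemma}

\begin{proof}
We may assume that $f=\sum_{j=1}^rf_j\chi_{A_j}$ with disjoint $A_j$, $r\le n$, $f_j>0$ and $\|f\|_X=1$. By the Hahn--Banach theorem there are $h_j\ge0$ with $\sum h_j=1$ and
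\[
\sum_jh_jz_j/f_j\le\Big\|\sum_jz_j\chi_{A_j}\Big\|_X\quad\text{for all }z\ge0.
\]
Since $\sum\lfloor2nh_j\rfloor\ge n$, there are integers $0\le n_j\le2nh_j$ with sum $n$. Discard the sets with $n_j=0$ and split each remaining $A_j$ into $n_j$ parts of equal measure. Let $m$ list the measures of all parts, and put $\Lambda=\sum\frac{n_j}n\log f_j$.

Given $x\in(0,\infty)^n$, let $z_j$ be the mean of its coordinates belonging to $A_j$. By concavity of the logarithm, with $\|\cdot\|_m$ taken in $X$,
\[
\langle\log x\rangle\le\Lambda+\log\sum_j\frac{n_j}{n}\,\frac{z_j}{f_j}\le\Lambda+\log(2\|x\|_m).
\]
Therefore $-\Lambda-\log2\le S_X(m)\le S_Y(m)+c\le\log\|f\|_Y-\Lambda+c$.
\end{proof}

The \Loz\ property will be used only through the following monotonicity. Let $\mathcal J$ be a nonempty family of $k$-element subsets of $\{1,\dots,n\}$ which covers every point the same number of times. Write $m_J=(m_i)_{i\in J}$ and
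\[
\delta_{\mathcal J}(m)=S_F(m)-\frac1{\#\mathcal J}\sum_{J\in\mathcal J}S_F(m_J).
\]

\begin{lemma}\label{mono}
If $F$ has the \Loz\ property, then there is $\kappa\ge0$ such that
\[
\delta_{\mathcal J}(m)\le\delta_{\mathcal J}(m')+\kappa
\]
for all $n$, all $\mathcal J$ as above and all admissible $m\le m'$. If the property is exact, we can take $\kappa=0$.
\end{lemma}

\begin{proof}
Let $K(m,m')$ be the infimum of all $K$ with the following property: for each $f\in(0,\infty)^n$ with $\|f\|_{m'}\le1$ there are $x,y\in(0,\infty)^n$ such that
\begin{equation}\label{test}
f\le xy,\qquad\|x\|_m\le1,\qquad\|yz\|_{m'}\le K\|z\|_m\ \text{ for all }z\in\mathbb R^n .
\end{equation}
We first show that these numbers are bounded.

Consider a finite or countable collection of pairs $m\le m'$. Suppose that to each pair we have assigned sets $A_i\subset I$ with $|A_i|=m_i'$, all the sets of all the pairs being disjoint. Let $\mathcal B$ consist of the complement of their union and, for each pair, of all sets $B\subset\bigcup_iA_i$ with $|B\cap A_i|=m_i$ for every $i$. The norm
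\[
\|x\|_E=\sup_{B\in\mathcal B}\|x\chi_B\|_F
\]
defines a Banach ideal space $E\supset F$, which is $F$-perfect by Remark \ref{simple}. Hence there is $K$ such that every element of $B_F$ is a product $\tilde x\tilde y$ with $\tilde x\in B_E$ and $\tilde y\in KB_{M(E,F)}$. In the exact case any $K>1$ will do.

Fix one of the pairs and factorize $\sum f_i\chi_{A_i}$ in this way. Let $x_i,y_i$ be the mean values of $\tilde x,\tilde y$ on $A_i$. Then $f\le xy$ by the Cauchy--Schwarz inequality. Choose $B\in\mathcal B$ so that each $B\cap A_i$ is a part of $A_i$ where $\tilde x$ is largest. Averaging gives $\|x\|_m\le\|\tilde x\chi_B\|_F\le1$. For $\tilde z=\sum z_i\chi_{A_i}$ it also gives
\[
\|yz\|_{m'}\le\|\tilde y\tilde z\|_F\le K\|\tilde z\|_E=K\|z\|_m .
\]
So $K(m,m')\le K$ for all pairs in the collection.

By (\ref{dil}) we have $\varepsilon\|\cdot\|_m\le\|\cdot\|_{\varepsilon m}\le\|\cdot\|_m$ for $0<\varepsilon\le1$. Hence $K(\varepsilon m,\varepsilon m')\ge\varepsilon^2K(m,m')$. If $K(m,m')$ were unbounded, we could choose a $j$-th pair with constant at least $8^j$ and multiply it by $2^{-j}$. The resulting pairs fit disjointly into $I$ and have unbounded constants, a contradiction. So (\ref{test}) holds with one $K$ for all pairs, and in the exact case with every $K>1$.

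Now let $f$ attain the minimum defining $S_F(m')$, with $\|f\|_{m'}=1$. Take $x,y$ from (\ref{test}). Then
\[
S_F(m)\le-\langle\log x\rangle\le S_F(m')+\langle\log y\rangle .
\]
The last inequality in (\ref{test}), for vectors $z$ supported in $J$, gives
\[
S_F(m'_J)\le S_F(m_J)-\langle\log y_J\rangle+\log K .
\]
Average this over $J\in\mathcal J$ and add the previous inequality. The terms containing $y$ cancel, and the lemma follows.
\end{proof}

Let $\log^*n$ be the least $d\ge1$ such that the $d$-th term of the sequence $2,\,2^2,\,2^{2^2},\dots$ is at least $n$.

\begin{theorem}\label{converse}
Let $F\ne L^\infty$ be a symmetric space on $I$ with the Fatou property and the \Loz\ property.
\begin{itemize}
\item[$(i)$] There are a geometrically convex Young function $\Psi$ and a constant $C$ such that
\begin{equation}\label{logstar}
C^{-\log^*n}\|f\|_\Psi\le\|f\|_F\le C^{\log^*n}\|f\|_\Psi
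\end{equation}
for every integrable simple function $f$ with at most $n$ nonzero values.
\item[$(ii)$] If the property is exact, then $\Psi$ can be chosen so that $F=L^\Psi$ and $\frac1{32}\|f\|_\Psi\le\|f\|_F\le32\|f\|_\Psi$ for all $f$.
\item[$(iii)$] If $\varphi_F(t)$ is equivalent to $t^{1/p}$, where $1\le p<\infty$, then $F=L^p$.
\end{itemize}
\end{theorem}

\begin{proof}
\textit{Step 1. The function $\Psi$.} The function $\sigma(s)=\log\varphi_F(e^s)$, defined for $e^s\le|I|$, is nondecreasing and $1$-Lipschitz. Apply Lemma \ref{mono} to constant vectors and to the family of all $k$-element sets. By (\ref{Sprop}) and continuity,
$\sigma(s)-\sigma(s-\ell)\le\sigma(s')-\sigma(s'-\ell)+\kappa$ for $s\le s'$ and $\ell\ge0$. In particular,
\begin{equation}\label{mid}
2\sigma(s)\le\sigma(s-\ell)+\sigma(s+\ell)+\kappa .
\end{equation}
A standard argument of Hyers--Ulam type now applies. Let $M$ be the largest excess of $\sigma$ over its chord on a compact interval, attained at $s$. Using (\ref{mid}) with $\ell$ equal to the distance from $s$ to the nearer endpoint, we get $2M\le M+\kappa$. So the greatest convex minorant $\sigma_0$ of $\sigma$ satisfies
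\begin{equation}\label{env}
\sigma-\kappa\le\sigma_0\le\sigma .
\end{equation}
Its slopes are nonnegative, since it is bounded above near $-\infty$. They are at most $1$. For $I=(0,\infty)$ this follows from $\sigma_0(s)\le\sigma(0)+s$ for $s\ge0$. For $I=(0,1)$ it follows from $\sigma_0(s)\ge\sigma(0)+s$ for $s\le0$, with equality at $0$. In the latter case we extend $\sigma_0$ to $\mathbb R$ with slope $1$. Since $F\ne L^\infty$, the function $\sigma_0$ is not constant, and so it tends to $\infty$ at $\infty$.

Put $\varphi_0(t)=\exp\sigma_0(\log t)$ and $\Psi(x)=\inf\{1/t\colon x\varphi_0(t)\le1\}$. Then
\begin{equation}\label{inv}
\Psi(x)\le1/t\quad\Longleftrightarrow\quad x\varphi_0(t)\le1 .
\end{equation}
The epigraph of $\log\Psi(e^u)$ is the closed convex set $\{(u,y)\colon u+\sigma_0(-y)\le0\}$. Also $\Psi(rx)\le r\Psi(x)$ for $0<r<1$, because $\varphi_0(t/r)\le\varphi_0(t)/r$. Finally, $\Psi$ is positive on $(0,\infty)$ and finite near $0$. Thus $\Psi$ is a supremum of functions $cx^p$ with $p\ge1$, and it is a geometrically convex Young function.

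For $m$ of length $n$ put $A(m)=\langle\log\varphi_0(nm)\rangle$. We claim that
\begin{equation}\label{orl}
A(m)-\log2\le S_{L^\Psi}(m)\le A(m).
\end{equation}
For the upper bound take $x=1/\varphi_0(nm)$ and use (\ref{inv}). For the lower bound let $x$ have norm $1$ and put $y=nm\Psi(x)$, so that $\langle y\rangle\le1$. Then $\Psi(x/(1+y))\le1/(nm)$, whence $x\varphi_0(nm)\le1+y$. Therefore $\langle\log x\rangle+A(m)\le\log2$.

\textit{Step 2. One splitting.} Put $\Delta(m)=S_F(m)-A(m)$. Let $m$ have length $kN$, with $kN\max m\le|I|$. Split it into consecutive blocks $m^1,\dots,m^N$ of length $k$, and let $\mathcal J$ be the corresponding partition. The function
\[
\tau(t)=\log\varphi_0(kNt)-\log\varphi_0(kt)
\]
is nondecreasing and takes values in $[0,\log N]$. Compare $m$ with the constant vectors having coordinates $\min m$ and $\max m$. Lemma \ref{mono} and (\ref{env}) give
\[
\tau(\min m)-2\kappa\le\delta_{\mathcal J}(m)\le\tau(\max m)+2\kappa .
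\]
On the other hand, $A(m)-\frac1N\sum_lA(m^l)=\langle\tau(m)\rangle$. Hence
\begin{equation}\label{split}
\Big|\Delta(m)-\frac1N\sum_{l=1}^N\Delta(m^l)\Big|\le2\kappa+\tau(\max m)-\tau(\min m).
\end{equation}

\textit{Step 3. Iteration.} Let $n=N_1\cdots N_d$ and $m_1\le\dots\le m_n\le|I|/n$. Split $m$ into $N_1$ blocks, each of these into $N_2$ blocks, and so on. At the $i$-th stage we average (\ref{split}) over $N_1\cdots N_{i-1}$ blocks, all with the same function $\tau$. Since $m$ is ordered, the increments of $\tau$ over these blocks add up to at most $\log N_i$. Vectors of length one satisfy $|\Delta|\le\kappa$. Consequently,
\begin{equation}\label{iter}
|\Delta(m)|\le c_n:=(2d+1)\kappa+\sum_{i=1}^d\frac{\log N_i}{N_1\cdots N_{i-1}} .
\end{equation}

An arbitrary admissible vector $m'$ can be ordered and then replaced by $m=\min(m',|I|/n)$. Since $\langle m'/m\rangle\le2$, this decreases each of $S_F$ and $S_{L^\Psi}$ by an amount between $0$ and $\log2$, by (\ref{Sprop}). Together with (\ref{orl}) and (\ref{iter}), this gives $|S_F-S_{L^\Psi}|\le c_n+2\log2$ on all admissible vectors of length $n$. By Lemma \ref{compare}, the two norms are $8e^{c_n}$-equivalent on simple functions with at most $n$ nonzero values.

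For $(i)$ take $N_1=2$ and $N_{i+1}=2^{N_i}$. Then $n\ge N_d$ and $c_n\le(2d+1)\kappa+d\log2$.

For $(ii)$ we have $\kappa=0$, and we take all $N_i=2$. Then $c_n\le2\log2$ for every $d$. The Fatou property extends the estimate from simple functions to all functions.

For $(iii)$ enlarge $\kappa$ so that (\ref{env}) holds with $\sigma_0(s)=s/p+\mathrm{const}$, and use this $\sigma_0$ on $\mathbb R$. Then $L^\Psi=L^p$ and $\tau$ is constant. A single splitting into blocks of length one gives $|\Delta(m)|\le3\kappa$ for every $n$, and we conclude as before.
\end{proof}

Combining Theorem \ref{MO}, Theorem \ref{converse}$(ii)$, Remark \ref{simple}$(iii)$ and Proposition \ref{dual}, we obtain the classification.

\begin{theorem}\label{main}
For a symmetric Banach function space $F$ on $I$ with the Fatou property, the following conditions are equivalent:
\begin{itemize}
\item[$(i)$] $F$ has an equivalent symmetric norm with the Fatou property in which $F\equiv E\odot M(E,F)$ for every $F$-perfect space $E$;
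\item[$(ii)$] $F$ has an equivalent symmetric norm with the Fatou property in which the duality formula (\ref{du}) holds for all $F$-perfect spaces $E_0,E_1$ and all $0<\theta<1$;
\item[$(iii)$] $F=L^\infty$, or $F=L^\Psi$ for a geometrically convex Young function $\Psi$.
\end{itemize}
\end{theorem}

Theorem \ref{converse} also has purely isomorphic consequences.

\begin{corollary}
$(i)$ An Orlicz space on $I$ has the \Loz\ property if and only if it equals $L^\infty$ or $L^\Psi$ with $\Psi$ geometrically convex.

$(ii)$ Let $F$ be a symmetric space on $I$ with the Fatou property. Both $F$ and $F'$ have the \Loz\ property if and only if $F=L^p$ for some $1\le p\le\infty$.
\end{corollary}

\begin{proof}
Only necessity needs proof. For $(i)$ use (\ref{logstar}) with $n=1$ and the fact that Orlicz spaces with equivalent fundamental functions coincide.

For $(ii)$ let $\sigma_0,\tilde\sigma_0$ be the convex functions from (\ref{env}) for $F,F'$, and let $\theta,\tilde\theta$ be their limiting slopes at $-\infty$. Since $\varphi_F(t)\varphi_{F'}(t)=t$, the function $\sigma_0(s)+\tilde\sigma_0(s)-s$ is bounded for $e^s\le|I|$. Hence $\theta+\tilde\theta=1$. The functions $\sigma_0(s)-\theta s$ and $\tilde\sigma_0(s)-\tilde\theta s$ are nondecreasing and have a bounded sum, so each is bounded. Thus $\varphi_F(t)$ is equivalent to $t^\theta$. If $\theta=0$, then $F=L^\infty$. Otherwise Theorem \ref{converse}$(iii)$ applies.
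\end{proof}

\begin{example}
(a) By Theorem \ref{converse}$(iii)$, the Lorentz space $L^{p,q}$, where $1<p<\infty$ and $1\le q\le\infty$, has the \Loz\ property only if $q=p$.

(b) Let $1\le p<q\le\infty$ and $I=(0,\infty)$. The space $L^p\cap L^q$ has the property. The space $L^p+L^q$ does not, since $\sigma(s)=\min(s/p,s/q)+O(1)$ violates (\ref{mid}).

(c) Let $1<p<\infty$ and $I=(0,1)$. The Orlicz space generated by $x^p\log^\beta x$ (for large $x$) has the property if and only if $\beta\le0$. Indeed, $pu+\beta\log u$ is convex for $\beta\le0$. For $\beta>0$ we have $2\sigma(s)-\sigma(2s)\to\infty$ as $s\to-\infty$, which contradicts (\ref{mid}). The last argument also excludes $L\log L$.

In each negative case there is a Banach ideal space $E$ satisfying (\ref{perf}) for which (\ref{fac}) fails.
\end{example}

\section{On the iterated logarithm}

One might expect the factor in (\ref{logstar}) to be a defect of the proof. We now show that it cannot be avoided.

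\begin{theorem}\label{example}
On each of the intervals $I$ there is a symmetric space $F$ with the Fatou property and the \Loz\ property which is not equal to any Orlicz space. More precisely, $\varphi_F$ is equivalent to $\varphi_{L^\Psi}$ for a geometrically convex $\Psi$, and there is $c>0$ such that, for infinitely many $n$, some simple function $f$ with $n$ nonzero values satisfies
\[
\|f\|_F\le e^{-c\log^*n}\|f\|_\Psi .
\]
\end{theorem}

The norm will be a supremum of Orlicz norms, obtained by multiplying $\Psi$ by weights which are infinite products. The $j$-th factor can be close to $1$ only on a small proportion of $K_j$ scales. So the modular of a function spread over all these scales loses a constant factor for each $j$. The numbers $K_j$ grow so fast that, in the proof of factorization, only one $j$ causes a fixed loss at each point.

Below, $C$ and $c$ are positive absolute constants which may change from line to line.

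\subsection*{The construction}

For $j\ge2$ define
\[
T_2=10,\qquad r_j=T_j^2,\qquad K_j=e^{r_j},\qquad T_{j+1}=K_j^2 .
\]
Then $j\le T_j\le K_j$ and $\sum1/r_j<1/50$. By the arithmetic--geometric mean inequality,
\begin{equation}\label{amgm}
\prod_jz_j^{1/r_j}\le1+\sum_jz_j/r_j\quad\text{for }z_j\ge0 .
\end{equation}
Let $J_0=\emptyset$ and $J_i=\{j\colon2^i\le j<2^{i+1}\}$ for $i\ge1$. Put $U_0=(-\infty,0]$, and divide $(0,\infty)$ into consecutive intervals $U_1,U_2,\dots$ of lengths $|U_i|=T_{2^{i+1}}^2$.

Let $Q$ be the $C^1$ function with $Q(u)=2u$ on $U_0$ and $Q''=2^{-i}/|U_i|$ on $U_i$ for $i\ge1$. Then $2\le Q'\le3$, and $Q'\ge3-2^{1-i}$ on $U_i$. The Young function $\Psi(x)=e^{Q(\log x)}$ is geometrically convex.

For $j\in J_i$ let $\xi_j$ be the continuous function which equals $0$ to the left of $U_i$, equals $K_j$ to the right of $U_i$, and is affine on $U_i$. Since $|U_i|\ge T_{j+1}^2$ and $2^iK_j\le T_{j+1}$,
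\begin{equation}\label{clock}
0\le\xi_j'\le1/T_{j+1}\qquad\text{and}\qquad\xi_j'\le T_{j+1}Q''\qquad\text{a.e.}
\end{equation}

Let $\mathcal R$ be the set of positive functions $\rho$ on $\mathbb R$ such that $\log\rho$ is $1$-Lipschitz and $\int\rho\le1$. This set is convex. It contains $\eta*\nu$ for each probability measure $\nu$, where $\eta(\xi)=\frac12e^{-|\xi|}$. Each $\rho\in\mathcal R$ satisfies
\begin{equation}\label{rho}
\rho\le\frac12,\qquad\sup_V\rho\le\frac e{|V|}\int_V\rho\quad\text{for intervals }V\text{ with }0<|V|\le1 .
\end{equation}
By a \textit{weight} we mean a function, not identically zero, of the form
\[
w(u)=\prod_{j\ge2}\rho_j(\xi_j(u))^{1/r_j},\qquad\rho_j\in\mathcal R .
\]
We say that $w$ is \textit{generated} by $(\rho_j)$. On $U_i$ only the factors with $j\in J_i$ vary. Hence $0<w\le1$, and $|(\log w)'|\le2^{-i}$ on $U_i$ by (\ref{clock}). The function $k_w=e^Qw$ therefore satisfies
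\begin{equation}\label{slope}
1\le(\log k_w)'\le4\ \text{ on }\mathbb R,\qquad|(\log k_w)'-3|\le3\cdot2^{-i}\ \text{ on }\bigcup_{l\ge i}U_l .
\end{equation}
We put $k_w(-\infty)=0$. By (\ref{slope}), $\Phi_w(x)=\int_{-\infty}^{\log x}k_w$ is a Young function with
\[
\Phi_w(x)\le k_w(\log x)\le4\Phi_w(x),\qquad\Phi_w(rx)\le r^4\Phi_w(x)\quad(r\ge1).
\]
Define $F$ by
\[
\|f\|_F=\sup\{\|f\|_{\Phi_w}\colon w\text{ is a weight}\}.
\]
This is a symmetric space with the Fatou property. It contains $L^\Psi$, since $\Phi_w\le\Psi$. Note that
\begin{equation}\label{four}
\int k_w(\log f)\le4\quad\text{for every }f\in B_F\text{ and every weight }w .
\end{equation}

\subsection*{The factorization}

Let $E$ be $F$-perfect and $G=M(E,F)$. The set $B_E$ is the intersection of the closed subsets $\{x\ge0\colon\int\Phi_w(gx)\le1\}$ of $L^0$, where $w$ is a weight and $g\in B_G$ is strictly positive. By the Lindel\"of property, countably many pairs $(w_\alpha,g_\alpha)$ suffice. For a density $h$ we write $h(Z)=\int_Zh$.

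\begin{lemma}\label{half}
Let $f\in B_F$. Let $h$ be a probability density on a set $\Omega_0\subset I$ of finite measure, on which $\log h,\log g_1,\dots,\log g_N$ are bounded. Then there are $x_0\ge0$ and $y_0\in B_G$ such that
\[
\int\Phi_{w_\alpha}(g_\alpha x_0)\le1\quad(\alpha\le N)\qquad\text{and}\qquad h(\{x_0y_0\ge cf\})\ge\frac12 .
\]
\end{lemma}

\begin{proof}
We work on $\Omega_0$ and extend $x_0,y_0$ by zero. Apply Lemma \ref{lagr} with $k_\alpha(u)=k_{w_\alpha}(u+\log g_\alpha)$ and $u_0=0$. Then $x_0=e^u$ satisfies the $N$ required inequalities. From now on we discard the indices with $\lambda_\alpha=0$. Define functions $v,a_\alpha,h_\alpha$ by
\[
e^{Q(v)}=h/4,\qquad v+a_\alpha=\log(g_\alpha x_0),\qquad h_\alpha=k_{w_\alpha}(v+a_\alpha).
\]
Then $h=\sum\lambda_\alpha h_\alpha$. Since $\int h_\alpha\ge\int\Phi_{w_\alpha}(g_\alpha x_0)=1$, we have $\sum\lambda_\alpha\le1$.

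\textit{Step 1. A reference weight.} Let $w_\alpha$ be generated by $(A_{\alpha j})_j$. Let $\nu_j$ be the distribution of $\xi_j(v)$ with respect to $h$, and let $\pi_j$ be the uniform distribution on $[0,K_j]$. Put
\[
P_j=\frac14\Big(\eta*\nu_j+\eta*\pi_j+\frac{\eta+\eta(\cdot-K_j)}2+\sum_\alpha\lambda_\alpha A_{\alpha j}\Big)\in\mathcal R .
\]
The second and third terms give
\begin{equation}\label{floor}
P_j\ge\frac1{16K_j}\ \text{ on }[0,K_j],\qquad P_j(0)\ge\frac1{16},\qquad P_j(K_j)\ge\frac1{16}.
\end{equation}
The first term gives $P_j\ge\nu_j(V)/(8e)$ on each interval $V=[l,l+1)$. Summing over these intervals and using (\ref{rho}), we get
\begin{equation}\label{sixty}
\int\frac\rho{P_j}\,d\nu_j\le8e^2<60\quad\text{for all }\rho\in\mathcal R .
\end{equation}
Hence the sets $X_j(\rho)=\{t\colon\rho(\xi_j(v(t)))>e^{5T_j}P_j(\xi_j(v(t)))\}$ satisfy
\begin{equation}\label{exc}
h(X_j(\rho))\le60e^{-5T_j}.
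\end{equation}

Let $w$ be generated by $(P_j)$. By (\ref{floor}), $w\ge\frac12e^{-2^i}$ on $U_i$, so $w$ is a weight. Put $d=-\frac13\log w(v)$ and $f_0=e^{v+d}$. At points where $v\in U_i$ we have $0\le d\le2^i$. So (\ref{slope}) gives, for every weight $\tilde w$,
\begin{equation}\label{shift}
e^{-3}\frac{k_{\tilde w}(z)}{w(v)}\le k_{\tilde w}(z+d)\le e^3\frac{k_{\tilde w}(z)}{w(v)}\quad\text{for }z\ge v .
\end{equation}
In particular, $k_w(\log f_0)\ge e^{-3}h/4$. By (\ref{four}), the set $\{k_w(\log f)>16h\}$ has $h$-measure at most $1/4$. Outside this set (\ref{slope}) gives $f\le64e^3f_0$. Thus
\begin{equation}\label{f0}
h(\{f\le64e^3f_0\})\ge3/4 .
\end{equation}

\textit{Step 2. Good indices.} Call $\alpha$ \textit{good at} $t$ if $a_\alpha(t)\ge0$ and $t\notin X_j(A_{\alpha j})$ for every $j$ with $a_\alpha(t)\le T_j$. Put
\[
Z=\Big\{t\colon\sum_{\alpha\text{ good at }t}\lambda_\alpha h_\alpha(t)\ge h(t)/2\Big\}.
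\]
If $a_\alpha<0$, then $h_\alpha\le h/4$. So such indices contribute at most $h/4$ to $\sum\lambda_\alpha h_\alpha$. If $a_\alpha\le T_j$, then $h_\alpha\le e^{3T_j}h$. By (\ref{exc}), the contribution of the remaining indices which are not good therefore has integral at most $\sum_j60e^{-2T_j}<1/16$. It exceeds $h/4$ only on a set of $h$-measure at most $1/4$. Hence $h(Z)\ge3/4$.

In view of (\ref{f0}), it remains to prove that $\|f_0\chi_Z/x_0\|_G\le C$. Then a multiple of this function serves as $y_0$. Fix $x\in B_E$ and a weight $\tilde w$, generated by $(R_j)$, and put $b=\log(x/x_0)$. It is enough to show that
\begin{equation}\label{goal}
\int_Zk_{\tilde w}(v+d+b)\le C .
\end{equation}

\textit{Step 3. Two easy parts of the integral.} Where $b\le0$, the integrand is at most $e^3h\,\tilde w(v)/w(v)$, by (\ref{shift}). The integral of this function is at most $C$, by (\ref{amgm}) and (\ref{sixty}).

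Where $b>0$, the integrand is at most $e^3\Theta$, with
\[
\Theta=e^{Q(v+b)}\,\frac{\tilde w(v+b)}{w(v)} .
\]
Suppose that $0<b(t)\le T_j$ and $t\in X_j(R_j)$ for some $j\in J_i$. At the points $0$ and $K_j$ we have $R_j/P_j\le8$, so necessarily $v(t)\in U_i$. Hence $1/w(v)\le2e^{2^i}\le2e^{T_j}$ and $\Theta\le e^{4T_j}h$ at $t$. By (\ref{exc}), the integral of $\Theta$ over all such points is at most $\sum_j60e^{-T_j}$.

We are left with the set $Z_0$ of all $t\in Z$ such that $b(t)>0$ and $t\notin X_j(R_j)$ whenever $b(t)\le T_j$.

\textit{Step 4. New weights.} Put
\[
D_{\alpha j}=\frac{(A_{\alpha j}+P_j)(R_j+P_j)}{P_j},\qquad c_{\alpha j}=3+\int_{\mathbb R}\frac{A_{\alpha j}R_j}{P_j}\ \ge\int_{\mathbb R}D_{\alpha j}.
\]
Since $\sum_\alpha\lambda_\alpha A_{\alpha j}\le4P_j$, we have $\sum_\alpha\lambda_\alpha c_{\alpha j}\le7$. The function $\log D_{\alpha j}$ is $3$-Lipschitz, so $D_{\alpha j}\le4\,\eta*D_{\alpha j}$. Let $\hat w_\alpha$ be generated by the functions $\eta*D_{\alpha j}/c_{\alpha j}\in\mathcal R$, and put $C_\alpha=1+\sum_j4c_{\alpha j}/r_j$. By (\ref{amgm}),
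\begin{equation}\label{new}
\prod_j(D_{\alpha j}\circ\xi_j)^{1/r_j}\le C_\alpha\hat w_\alpha,\qquad\sum_\alpha\lambda_\alpha C_\alpha\le2 .
\end{equation}
The product on the left is at least $w$, so $\hat w_\alpha$ is indeed a weight.

\textit{Step 5. The pointwise estimate.} Fix $t\in Z_0$ and an index $\alpha$ which is good at $t$. Write $a=a_\alpha(t)$, $b=b(t)$, $v=v(t)$ and $z=v+a+b=\log(g_\alpha(t)x(t))$. Put
\[
\Gamma=Q(z)+Q(v)-Q(v+a)-Q(v+b)=\int_v^z\min(s-v,a,b,z-s)\,Q''(s)\,ds\ \ge0
\]
and
\[
\Pi_j=\frac{A_{\alpha j}(\xi_j(v+a))\,R_j(\xi_j(v+b))}{P_j(\xi_j(v))\,D_{\alpha j}(\xi_j(z))}.
\]
We estimate $\Pi_j$ in three cases.

(a) Let $\min(a,b)\le T_j$. Suppose first that $a\le T_j$. By (\ref{clock}), a shift of the argument by $a$ changes $\xi_j$ by at most $1$. Since $t\notin X_j(A_{\alpha j})$ and $D_{\alpha j}\ge R_j$,
\[
A_{\alpha j}(\xi_j(v+a))\le e^{5T_j+1}P_j(\xi_j(v)),\qquad R_j(\xi_j(v+b))\le e\,D_{\alpha j}(\xi_j(z)).
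\]
Thus $\Pi_j\le e^{5T_j+2}$. If $b\le T_j$, the same bound follows from $t\notin X_j(R_j)$ and $D_{\alpha j}\ge A_{\alpha j}$.

(b) Let $\min(a,b)>T_{j+1}$. The two inequalities in (\ref{clock}) give
\[
\Gamma\ge T_{j+1}\int_{v+T_{j+1}}^{z-T_{j+1}}Q''\ge\int_{v+T_{j+1}}^{z-T_{j+1}}\xi_j'\ge\xi_j(z)-\xi_j(v)-2 .
\]
So all four arguments in $\Pi_j$ lie within $\Gamma+2$ of $\xi_j(z)$. Since $D_{\alpha j}\ge A_{\alpha j}R_j/P_j$, we get $\Pi_j\le e^{3(\Gamma+2)}$.

(c) Let $T_j<\min(a,b)\le T_{j+1}$. This happens for at most one $j$. By (\ref{rho}), (\ref{floor}) and $D_{\alpha j}\ge P_j$, we have $\Pi_j\le(16K_j)^2$. Hence $\Pi_j^{1/r_j}\le C$.

Since $\sum(5T_j+2)/r_j<\infty$ and $\sum3/r_j<1$, the three cases give $\prod_j\Pi_j^{1/r_j}\le Ce^\Gamma$. Together with (\ref{new}), this yields at the point $t$
\[
h_\alpha\Theta=e^{Q(v)+Q(z)-\Gamma}\,\frac{w_\alpha(v+a)\,\tilde w(v+b)}{w(v)}\le C\,C_\alpha\,h\,k_{\hat w_\alpha}(\log(g_\alpha x)).
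\]
Multiply by $\lambda_\alpha$ and sum over the good indices. By the definition of $Z$,
\[
\Theta\le C\sum_\alpha\lambda_\alpha C_\alpha\,k_{\hat w_\alpha}(\log(g_\alpha x))\quad\text{on }Z_0 .
\]
Each $g_\alpha x$ lies in $B_F$. So (\ref{four}) and (\ref{new}) give $\int_{Z_0}\Theta\le C$, which proves (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
We first prove the \Loz\ property. Keep $E$ and $G$ as above, put $Y=E^{1/2}G^{1/2}$, and let $f\in B_F$. Take $\zeta\in B_{Y'}$ such that $\zeta\sqrt f$ is supported on a set of positive finite measure and has a bounded logarithm there. Put $M=\int\zeta\sqrt f$ and $h=\zeta\sqrt f/M$.

For each $N$ choose a subset of the support of $h$, of $h$-measure at least $1/2$, on which $\log g_1,\dots,\log g_N$ are bounded. Apply Lemma \ref{half} to the normalized restriction of $h$ to this subset. With $c$ the constant of that lemma, the resulting pair $(x_N,y_N)$ satisfies
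\[
\int\zeta\min\big(\sqrt{x_Ny_N},\sqrt{cf}\,\big)\ge\sqrt c\,M/4 .
\]
The left side is a concave function of the pair. Apply Remark \ref{facts}$(iv)$, using Fatou's lemma for the constraints and dominated convergence for this integral. We obtain $x\in B_E$ and $y\in B_G$ with
\[
\sqrt c\,M/4\le\int\zeta\sqrt{xy}\le1 .
\]
By monotone convergence, the functions $\zeta$ considered suffice to compute $\|\sqrt f\|_{Y''}$. Since $Y''\equiv Y$, we conclude that $\|f\|_{E\odot G}=\|\sqrt f\|_Y^2\le16/c$.

It remains to compare $F$ with $L^\Psi$. For a given $u$, the weight generated by the functions $\eta(\cdot-\xi_j(u))$ satisfies $w(u)\ge1/2$. Hence $\Psi/8\le\sup_w\Phi_w\le\Psi$, and the fundamental functions of $F$ and $L^\Psi$ are equivalent.

Fix $i\ge1$ and let $n=\lceil\max_{j\in J_i}K_j\rceil$. Divide $U_i$ into $n$ equal intervals, with right endpoints $u_1,\dots,u_n$. Let $f$ take the values $e^{u_l}$ on disjoint sets of measure $e^{-Q(u_l)}/n$ and vanish elsewhere. These sets fit into $(0,1)$, and $\|f\|_\Psi=1$. For any weight $w$, generated by $(\rho_j)$, H\"older's inequality and (\ref{rho}) give
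\[
\int\Phi_w(f)\le\frac1n\sum_{l=1}^nw(u_l)\le\prod_{j\in J_i}\Big(\frac1n\sum_{l=1}^n\rho_j\Big(\frac{lK_j}n\Big)\Big)^{1/r_j}\le\prod_{j\in J_i}\Big(\frac e{K_j}\Big)^{1/r_j}\le e^{1-2^i}.
\]
Therefore $\|f\|_F\le e^{(1-2^i)/4}$. Since $K_{j+1}=\exp(K_j^4)$, we have $\log^*n\le C2^i$, which gives the stated estimate. In particular, $F\ne L^\Psi$. An Orlicz space is determined by its fundamental function, so $F$ is not an Orlicz space.
\end{proof}

By Theorem \ref{main}, no equivalent symmetric norm on this space has the exact \Loz\ property. Theorems \ref{converse} and \ref{example} determine how far a symmetric space with the isomorphic property can be from an Orlicz space, but they do not list all such spaces. Our converse also uses the symmetry of $F$ and the absence of atoms.

\begin{problem}
Describe the symmetric sequence spaces, and more generally the Banach ideal spaces, which have the exact \Loz\ property.
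\end{problem}

\end{document}
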